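\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Cell Swelling by Osmosis in the Plane:\\ a Grayson Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a basic model for osmotic cell swelling, a membrane moves by its curvature plus the concentration of a solute that diffuses inside it. The model is studied for simply connected planar cells, without any assumption of symmetry, convexity or smallness. If its one dimensionless parameter $\kappa$ lies in $[3/10,4/3]$, it is proved that a smooth solution can only end by the membrane meeting itself from the outside, in a smooth contact or in a cusp modelled on the Grim Reaper. Every other solution exists for all time and converges exponentially to a disc. The main tool is a monotonicity formula for the adjoint diffusion equation in the moving domain.
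\end{abstract}

\section{Introduction}

This article is concerned with the fate of a cell whose membrane is pulled inward by surface tension and pushed outward by osmotic pressure. One expects the cell to become round. Three things might prevent this: the cell might pinch and divide, a retreating part of the membrane might compress the solute into a sharp tip, or two parts of the membrane might run into each other from the outside. It will be shown that in the plane, for an explicit range of the diffusion coefficient, no smooth solution ends without the third.

\subsection{The model and earlier work}

Zaal (\cite{Zaal}) formulated the model as a gradient flow of perimeter plus entropy and constructed global solutions for radially symmetric data. The asymptotic behaviour was left open there. Without symmetry, Lippoth and Prokert (\cite{LP1}, see also \cite{Zaal2}) proved short-time existence of classical solutions, and existence on long time intervals near an equilibrium. Stability of equilibria for a two-phase version is studied in \cite{LP2}, and a viscous solvent is added in \cite{LPP}. Nothing seems to be known about the singularities or the long-time behaviour of classical solutions that are neither radial nor close to equilibrium.

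Without solute, the planar model is the curve shortening flow. For this flow, the theorem of Gage, Hamilton and Grayson (\cite{GH}, \cite{Grayson}) states that an embedded closed curve stays smooth until it shrinks to a round point. Later proofs use the maximum principle for an isoperimetric or chord-arc ratio (\cite{Hamilton}, \cite{Huisken}, \cite{AB}), and Dittberner (\cite{Dittberner}) has adapted this approach to forcing terms that are constant in space. In the osmosis problem, the forcing term is the trace of a second unknown, for which no bound is available in advance.

\subsection{Mathematical formulation}

Let $\Omega(t)\subset\R^2$ be the domain enclosed by a simple closed curve $\Gamma(t)$, with outer normal $\n$, normal velocity $v$ and curvature $k$. The sign is such that $k>0$ for a circle. In the scaled form of \cite{Zaal}, the problem is
\begin{equation}\label{eq:problem}
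\left\{\begin{aligned}
u_t&=\kappa\Delta u &\quad&\text{in }\Omega(t),\\
-\kappa\,\partial_\n u&=uv &&\text{on }\Gamma(t),\\
v&=u-k &&\text{on }\Gamma(t).
\end{aligned}\right.
\end{equation}
The mass $\int_{\Omega(t)}u$ is conserved, and is taken to be $1$. The parameter $\kappa>0$ cannot be removed by scaling. A \emph{smooth solution} consists of a smooth family of embeddings $X(\cdot,t):S^1\to\R^2$ parametrizing $\Gamma(t)$, with $X_t=v\n$, and a positive function $u$ that is smooth up to the boundary, such that \eqref{eq:problem} holds.

Apart from the value of the mass, the problem is invariant under
\begin{equation}\label{eq:scaling}
\Omega(t)\mapsto\lambda\,\Omega(t/\lambda^2),\qquad u(x,t)\mapsto\lambda^{-1}u(x/\lambda,t/\lambda^2).
\end{equation}
Thus $u$ scales like a curvature. A mass of order $\rho$ in a disc of radius $\rho$ competes with surface tension at that scale, while its entropy is only of order $\rho|\log\rho|$. The energy therefore cannot exclude such concentration. Neither can the maximum principle, which only gives $u\le k$ at a boundary maximum of $u$.

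Let $r(t)$ be the largest $r$ such that $B_r(x-r\n(x))\subset\Omega(t)$ for all $x\in\Gamma(t)$, and set
\begin{equation}\label{eq:K}
K(t):=\max\Big\{\max_{\overline{\Omega(t)}}u,\ \max_{\Gamma(t)}|k|,\ \frac1{r(t)}\Big\}.
\end{equation}
A thin neck or a sharp tip of the cell makes $r$ small. A narrow gap outside the cell does not. Recall that a \emph{Grim Reaper} is the solution $\{\cos x_1=e^{t-x_2},\ |x_1|<\pi/2\}$ of curve shortening flow, up to translation, rotation and scaling.

\begin{thm}\label{th:main}
Let $3/10\le\kappa\le4/3$, and consider a smooth solution on $[0,T)$ with $T<\infty$. Then exactly one of the following holds.
\begin{enumerate}[(i)]
\item The solution extends to a smooth solution on $[0,T]$.
\item (Contact.) $K$ and all derivatives of $u$ and $k$ stay bounded, and $X(\cdot,t)$ converges smoothly to an immersion that is not injective. At a multiple point, the arcs are tangent and have opposite outer normals.
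\item (Cusp.) The largest concave curvature $\mu(t):=\max_{t'\le t}\max_{\Gamma(t')}(-k)$ tends to infinity as $t\uparrow T$, and
\[
\max_{t'\le t}\Big(\max u(\cdot,t')+\frac1{r(t')}\Big)=o(\mu(t)).
\]
There are $t_j\uparrow T$ and $x_j\in\Gamma(t_j)$ such that the flows
\[
\mu(t_j)\big(X(\cdot,t_j+t/\mu(t_j)^2)-x_j\big),
\]
parametrized by arc length from $x_j$ at $t=0$, converge locally smoothly on $\R\times(-\infty,0]$ to a Grim Reaper. The outer normal of the cell points into the convex side of this Grim Reaper.
\end{enumerate}
\end{thm}

In case (iii), it is the thin finger of \emph{exterior} enclosed by the Grim Reaper that collapses. In both (ii) and (iii), the ratio of chord length to arc length degenerates.

\begin{thm}\label{th:convergence}
Let $\kappa>0$ be arbitrary. For every smooth solution on $[0,\infty)$, $X(\cdot,t)$ converges to a parametrized circle of radius $1/\pi$ and $u$ converges to $\pi$, exponentially fast and with all derivatives.
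\end{thm}

For a smooth initial domain and a smooth positive concentration satisfying $-\kappa\partial_\n u=u(u-k)$ on the boundary, there is a unique classical solution on a short time interval (\cite{LP1}, \cite{Zaal2}). It is smooth for $t>0$, by the bootstrap in the proof of Lemma \ref{th:local}. A solution can therefore be continued in case (i), which gives the following counterpart of Grayson's theorem.

\begin{cor}
Let $3/10\le\kappa\le4/3$. For all such initial data with simply connected domain and unit mass, either the solution ends in finite time in an exterior contact or an exterior cusp, or it exists for all time and converges exponentially to a disc.
\end{cor}

The central new ingredient is a monotonicity formula for an $L^p$ norm of the gradient of a power of a solution of the adjoint equation. Looking for monotone integrals along an adjoint heat equation is an idea of Perelman (\cite{Perelman}). Ecker (\cite{Ecker}) applied it to domains whose boundary moves by mean curvature, where a boundary term of Harnack type remains. Here the boundary term is converted into an interior term by an identity of Reilly type (\cite{Reilly}), and a second identity is added with a free multiplier, in the manner of \cite{GS}. The geometric part of the proof adapts the isoperimetric comparison of \cite{Hamilton} and \cite{AB} to a forcing term that may be unbounded.

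In Section \ref{s:scale}, it is shown that the solution is smooth at the length scale $1/K$. Section \ref{s:monotonicity} contains the monotonicity formula, and the consequence that a disc of radius $\rho$ holds a mass of at most $C\rho^\gamma$ with $\gamma>1$. Section \ref{s:profile} is devoted to the isoperimetric estimate. These results are combined in Section \ref{s:singularities} to prove Theorem \ref{th:main}, and Theorem \ref{th:convergence} is proved in Section \ref{s:equilibrium}. Finally, Section \ref{s:kappa} records what is and is not proved for other values of $\kappa$.

\section{The natural length scale}\label{s:scale}

The estimates in this section hold for every $\kappa>0$. The letters $C$ and $c$ denote positive constants that may change from line to line.

\subsection{The energy}

Let $P$ be the length of $\Gamma$. Differentiating and using \eqref{eq:problem} gives the gradient flow identity from \cite{Zaal},
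\begin{equation}\label{eq:energy}
\Phi:=P+\int_\Omega u\log u,\qquad -\frac{d\Phi}{dt}=\D:=\int_\Gamma v^2+\kappa\int_\Omega\frac{|\nabla u|^2}{u}.
\end{equation}
By Jensen's inequality and the isoperimetric inequality,
\[
\Phi\ge P-\log|\Omega|\ge g(|\Omega|),\qquad g(A):=\sqrt{4\pi A}-\log A .
\]
The function $g$ tends to infinity at $0$ and at $\infty$, and has its minimum $\Phi_*$ at $A=1/\pi$. Hence
\begin{equation}\label{eq:bounds}
c\le|\Omega(t)|\le C,\qquad c\le P(t)\le C,
\end{equation}
with constants depending only on $\Phi(0)$. By Bonnesen's inequality (\cite{Osserman}), a Jordan domain contains a disc of radius $|\Omega|/P$. So there is a $\rho_0>0$ such that every $\Omega(t)$ contains a closed disc of radius $2\rho_0$.

\subsection{The interior radius}

The disc $B_r(x-r\n(x))$ lies in $\Omega$ precisely if it contains no point of $\Gamma$. As in \cite{Andrews}, this means that
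\begin{equation}\label{eq:radius}
\frac1r=\sup_{x\ne y\in\Gamma}\frac{2(x-y)\cdot\n(x)}{|x-y|^2}.
\end{equation}
The quotient extends continuously to the diagonal, with value $k(x)$. Therefore $k\le1/r$, and $r$ and $K$ are continuous in time.

\begin{lem}\label{th:radius}
\begin{enumerate}[(a)]
\item If $r\max k<1$, then $\Omega$ has a chord of length $2r$ that meets $\Gamma$ orthogonally at both ends.
\item Let $\lambda\ge1/r$, and let $\Gamma'\subset\Gamma$ have length $\ell$. The inward normal segments of length $1/(2\lambda)$ starting from $\Gamma'$ cover an area of at least $\ell/(4\lambda)$. In particular, if $E$ is cut off from $\Omega$ by a simple arc of length $L$, the length of $\partial E\cap\Gamma$ is at most
\begin{equation}\label{eq:collar}
4\lambda\big(|E|+\pi(L+1/\lambda)^2\big).
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
In case (a), the supremum in \eqref{eq:radius} is attained at some $x\ne y$. There the nonnegative function $|x-y|^2-2r(x-y)\cdot\n(x)$ vanishes. Its derivative in $x$ along the unit tangent $\mathbf t$ is $2(1-rk(x))(x-y)\cdot\mathbf t(x)$, so $x-y=2r\n(x)$. The chord from $x$ to $y$ is thus a diameter of a disc in $\Omega$ that is tangent to $\Gamma$ at both points.

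For (b), note that $x$ is the only nearest boundary point to $x-z\n(x)$ if $0<z<r$. So $(x,z)\mapsto x-z\n(x)$ is injective, and its Jacobian $1-zk$ is at least $1/2$ for $z<1/(2\lambda)$. A segment starting from $\partial E\cap\Gamma$ either stays in $E$ or meets the arc. In the second case it lies within distance $L+1/\lambda$ of a fixed endpoint of the arc.
\end{proof}

\subsection{Local estimates}

The next lemma will be applied after the scaling \eqref{eq:scaling}.

\begin{lem}\label{th:local}
Consider a smooth solution of arbitrary mass on $[-1,0]$, with $K\le1$. On $[-1/2,0]$, every derivative of $u$ and $k$ is bounded by a constant that depends only on $\kappa$ and the order of the derivative. Moreover,
\begin{equation}\label{eq:meanvalue}
\max u(\cdot,0)\le C(\kappa)\sup_{x\in\R^2,\ -1\le t\le0}\int_{B_1(x)\cap\Omega(t)}u .
\end{equation}
\end{lem}
\begin{proof}
Since $|v|\le2$ and $|k|\le1$, the length element changes by a factor of at most $e^{2|t-t'|}$ between times $t$ and $t'$. Comparing the tangent with the chord of an arc of length $|t-t'|^{1/2}$ shows that, at a fixed parameter value, $\n$ changes by at most $C|t-t'|^{1/2}$.

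Fix $t_1\in[-1/2,0]$, and choose coordinates in which a given point of $\Gamma(t_1)$ is the origin and has normal $e_2$. By the above, there is a universal $\delta_0>0$ such that, for $t_1-\delta_0^2\le t\le t_1$, the corresponding arc is a graph $x_2=h(x_1,t)$ over $|x_1|<\delta_0$. Here $|h'|\le1/10$ and $|h_t|+|h''|\le C$, with a prime denoting $\partial/\partial x_1$. Because $r\ge1$, the collar $\{h-\delta_0<x_2<h\}$ lies in $\Omega(t)$.

Set $U(y,t):=u(y_1,y_2+h(y_1,t),t)$. Then \eqref{eq:problem} becomes
\begin{gather}
U_t=\Div F\ \text{ for }y_2<0,\qquad F\cdot e_2=0\ \text{ for }y_2=0,\label{eq:flat}\\
h_t=\frac{h''}{1+h'^2}+U|_{y_2=0}\sqrt{1+h'^2},\label{eq:graph}
\end{gather}
where
\[
F:=\kappa\begin{pmatrix}1&-h'\\-h'&1+h'^2\end{pmatrix}\nabla U+h_tUe_2 .
\]
The even reflection of $U$ is a weak solution of a uniformly parabolic equation with bounded coefficients. The De Giorgi--Nash--Moser theory (\cite{Lieberman}) bounds $U$ locally by its integral, and gives a bound in a parabolic H\"older space $C^\alpha$.

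Schauder estimates now apply in turn, on slightly smaller boxes each time. If $U$ is bounded in $C^{m+\alpha}$, then \eqref{eq:graph} bounds $h$ in $C^{m+2+\alpha}$. The coefficients of the conormal problem \eqref{eq:flat} are then bounded in $C^{m+\alpha}$, which bounds $U$ in $C^{m+1+\alpha}$. This proves both claims within distance $\delta_0/4$ of the boundary. Elsewhere they follow from interior estimates for the heat equation, since $|v|\le2$.
\end{proof}

\section{A monotonicity formula}\label{s:monotonicity}

The adjoint of the diffusion problem in \eqref{eq:problem} is
\begin{equation}\label{eq:adjoint}
\phi_t+\kappa\Delta\phi=0\ \text{ in }\Omega(t),\qquad\partial_\n\phi=0\ \text{ on }\Gamma(t).
\end{equation}
Indeed, for a solution $\phi$,
\begin{equation}\label{eq:duality}
\frac d{dt}\int_\Omega u\phi=\int_\Gamma\phi\,(\kappa\,\partial_\n u+uv)=0 .
\end{equation}
The mass in a small disc at a late time can therefore be computed at an earlier time, when the solution is still under control. What is needed is a measure of the size of $\phi$ that does not grow backward in time, and that is $o(\rho)$ for a cut-off function at scale $\rho$. The quantity $\|\nabla\phi^{1/q}\|_{L^p}^q$ is of order $\rho^{q(2-p)/p}$ for such a function. It will turn out to be monotone for suitable exponents.

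\subsection{The formula}

For $1<p<2$ and $q\ge1$, write
\[
\beta:=p-1,\qquad\omega:=1-\kappa(2-p),\qquad G:=\kappa(q-1).
\]

\begin{defin}
The pair $(p,q)$ is \emph{admissible} if, for some $\vartheta\in\R$, the quadratic form
\begin{equation}\label{eq:Q}
Q(f,a,y):=\kappa f^2-\omega af+(G-\vartheta)fy+\beta a^2-2\vartheta ay+\vartheta y^2
\end{equation}
is positive semidefinite on $\R^3$.
\end{defin}

\begin{thm}\label{th:monotone}
Let $\Omega(t)$ be a smooth family of bounded planar domains with $v\ge-k$, and let $\phi$ be a smooth positive solution of \eqref{eq:adjoint}. If $(p,q)$ is admissible, then
\[
t\mapsto\int_{\Omega(t)}|\nabla\phi^{1/q}|^p
\]
is nondecreasing.
\end{thm}
\begin{proof}
Let $\zeta:=\phi^{1/q}$. Where $\nabla\zeta\ne0$, let $\nu:=\nabla\zeta/|\nabla\zeta|$, let $\tau$ be a unit vector orthogonal to $\nu$, and set
\begin{gather*}
a:=\nabla^2\zeta(\nu,\nu),\qquad b:=\nabla^2\zeta(\nu,\tau),\qquad d:=\nabla^2\zeta(\tau,\tau),\\
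f:=\beta a+d,\qquad y:=|\nabla\zeta|^2/\zeta .
\end{gather*}
Then
\[
\zeta_t=-\kappa\big(a+d+(q-1)y\big),\qquad\Div(|\nabla\zeta|^{p-2}\nabla\zeta)=|\nabla\zeta|^{p-2}f .
\]
Write $\langle w\rangle$ for the integral of $|\nabla\zeta|^{p-2}w$ over $\{\nabla\zeta\ne0\}$. The proof rests on three identities:
\begin{align}
\int_\Omega|\nabla\zeta|^{p-2}\nabla\zeta\cdot\nabla\zeta_t&=\big\langle\kappa f(a+d)+Gfy\big\rangle,\label{eq:id1}\\
\int_\Gamma k|\nabla\zeta|^p&=p\,\langle ad-b^2\rangle,\label{eq:id2}\\
0&=\big\langle y(2a+f-y)\big\rangle.\label{eq:id3}
\end{align}
They are the divergence theorem for the vector fields
\[
\zeta_t|\nabla\zeta|^{p-2}\nabla\zeta,\qquad
|\nabla\zeta|^{p-2}\big(\Delta\zeta\,\nabla\zeta-\nabla^2\zeta\,\nabla\zeta\big),\qquad
\zeta^{-1}|\nabla\zeta|^p\nabla\zeta .
\]
The first and third fields are tangent to $\Gamma$. For the second, differentiating $\partial_\n\zeta=0$ along $\Gamma$ gives $\nabla^2\zeta(\n,\nabla\zeta)=-k|\nabla\zeta|^2$, so its normal component is $k|\nabla\zeta|^p$. The expression in parentheses equals $|\nabla\zeta|(d\nu-b\tau)$ and has divergence $2(ad-b^2)$. Also, $\nabla|\nabla\zeta|=a\nu+b\tau$. Hence the second field has divergence $p|\nabla\zeta|^{p-2}(ad-b^2)$. The third has divergence $|\nabla\zeta|^{p-2}y((p+1)a+d-y)$, and $(p+1)a+d=2a+f$.

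Critical points of $\zeta$ are dealt with as follows. For $w=\partial_i\zeta$, the divergence theorem applied to $w(\eps+w^2)^{(p-2)/2}\nabla w$ gives
\[
(p-1)\int_\Omega(\eps+w^2)^{\frac{p-2}2}|\nabla w|^2\le C,
\]
uniformly in $\eps\in(0,1)$. Since $p<2$ and $|w|\le|\nabla\zeta|$, it follows that $\langle|\nabla^2\zeta|^2\rangle<\infty$. Now replace the factor $|\nabla\zeta|^{p-2}$ in the three fields by $(\eps+|\nabla\zeta|^2)^{(p-2)/2}$. On $\{\nabla\zeta\ne0\}$, their divergences are bounded by $C|\nabla\zeta|^{p-2}|\nabla^2\zeta|^2+C$. On $\{\nabla\zeta=0\}$ they vanish almost everywhere, because $\nabla^2\zeta$ does. Dominated convergence yields \eqref{eq:id1}--\eqref{eq:id3}.

By the transport formula, \eqref{eq:id1} and \eqref{eq:id2},
\[
\frac d{dt}\frac1p\int_\Omega|\nabla\zeta|^p
=\big\langle\kappa f(a+d)+Gfy-ad+b^2\big\rangle+\frac1p\int_\Gamma(v+k)|\nabla\zeta|^p .
\]
Substituting $d=f-\beta a$ gives $\kappa f(a+d)-ad=\kappa f^2-\omega af+\beta a^2$. After subtracting $\vartheta$ times \eqref{eq:id3}, the result is
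\begin{equation}\label{eq:monotone}
\frac d{dt}\frac1p\int_\Omega|\nabla\zeta|^p=\big\langle Q(f,a,y)+b^2\big\rangle+\frac1p\int_\Gamma(v+k)|\nabla\zeta|^p ,
\end{equation}
and both terms are nonnegative.
\end{proof}

For a solution of \eqref{eq:problem}, $v+k=u$. The osmotic term thus has the favourable sign in \eqref{eq:monotone}, however large it is.

\subsection{The choice of exponents}

\begin{lem}\label{th:exponents}
If $3/10\le\kappa\le4/3$, there is an admissible pair $(p,q)$ for which $\gamma:=q(2-p)/p$ satisfies $1<\gamma<2$.
\end{lem}
\begin{proof}
In terms of $z:=y-a$,
\[
Q=\kappa f^2+(G-\vartheta-\omega)af+(G-\vartheta)fz+(\beta-\vartheta)a^2+\vartheta z^2 .
\]
Suppose first that $3/10\le\kappa<1$. Then $x:=\kappa^{-1/2}-1$ lies in $(0,5/6)$. Choose
\[
p=1+x^2,\qquad q=\beta+\frac p\kappa,\qquad\vartheta=\beta=x^2 .
\]
This gives $G=\omega+\beta$ and $\omega=2x\sqrt\kappa$, so that $Q=(\sqrt\kappa f+xz)^2$. Furthermore,
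\[
\gamma=(1-x)(1+x)^3+\frac{x^2(1-x^2)}{1+x^2}\le\frac{27}{16}+\frac14<2,
\]
and
\[
(1+x^2)(\gamma-1)=x\,(2+x-2x^3-2x^4-x^5).
\]
The last factor is concave for $x\ge0$. It equals $2$ at $x=0$ and $2407/7776$ at $x=5/6$. Therefore $\gamma>1$.

If $1\le\kappa\le4/3$, start from $p=12/11$, $q=6/5$ and $\vartheta=1/22$, for which $\gamma=1$. Now
\[
\beta-\vartheta=\vartheta=\frac1{22},\qquad G-\vartheta-\omega=\frac{122\kappa-115}{110},\qquad G-\vartheta=\frac{22\kappa-5}{110}.
\]
Completing squares in $a$ and $z$ shows that $Q$ is positive definite if
\[
(122\kappa-115)^2+(22\kappa-5)^2<2200\,\kappa .
\]
This reads $338<2200$ for $\kappa=1$ and $25778/9<26400/9$ for $\kappa=4/3$. By convexity it holds in between. The form stays positive definite when $q$ is increased slightly, which makes $\gamma$ slightly larger than $1$.
\end{proof}

\subsection{The solute does not concentrate}

The monotonicity formula says nothing about the mean value of $\phi$. This will be controlled by means of a disc that the membrane cannot reach.

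\begin{thm}\label{th:morrey}
Let $3/10\le\kappa\le4/3$, and consider a smooth solution on $[0,T)$ with $T<\infty$. There are $\gamma\in(1,2)$ and $C$ such that
\begin{equation}\label{eq:morrey}
\int_{B_\rho(x)\cap\Omega(t)}u\le C\rho^\gamma\qquad\text{for all }x\in\R^2,\ 0<\rho\le1,\ 0\le t<T .
\end{equation}
\end{thm}
\begin{proof}
Choose $t_0<T$ with $T-t_0\le\rho_0^2$, and a closed disc of radius $2\rho_0$ in $\Omega(t_0)$. The concentric closed disc of radius $R(t)=(4\rho_0^2-2(t-t_0))^{1/2}$ stays in $\Omega(t)$. Indeed, at a first point of contact one would have $k\le1/R$ and $v\le R'=-1/R$, contradicting $v>-k$. So there is a fixed disc $B$ that is contained in $\Omega(t)$ for all $t\in[t_0,T)$. Fix a nonnegative $\chi\in C_c^\infty(B)$ with integral $1$.

Take $p$, $q$ and $\gamma$ from Lemma \ref{th:exponents}. Since $q<2p/(2-p)$, the Sobolev--Poincar\'e inequality and Jensen's inequality give
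\begin{equation}\label{eq:sobolev}
\int_S\zeta^q\le C\Big(\|\nabla\zeta\|_{L^p(S)}^q+\int\chi\zeta^q\Big)
\end{equation}
for $\zeta\ge0$, on each of the two fixed domains $S=B$ and $S=\Omega(t_0)$.

Let $t_1\in(t_0,T)$, and let $\zeta_1$ be smooth and positive on $\overline{\Omega(t_1)}$, with $\partial_\n\zeta_1=0$. Solve the linear problem \eqref{eq:adjoint} backward from $\phi(t_1)=\zeta_1^q$. The solution is positive, smooth for $t<t_1$, and $C^1$ in space up to $t=t_1$. By Theorem \ref{th:monotone},
\[
\|\nabla\phi(t)^{1/q}\|^q_{L^p(\Omega(t))}\le M:=\|\nabla\zeta_1\|^q_{L^p(\Omega(t_1))}\qquad\text{for }t_0\le t\le t_1 .
\]
For $J(t):=\int\chi\phi(t)$, inequality \eqref{eq:sobolev} on $B$ implies
\[
|J'|=\kappa\Big|\int\phi\,\Delta\chi\Big|\le C(M+J).
\]
Hence $J(t_0)\le C(M+J(t_1))$. Now use \eqref{eq:duality}, the boundedness of $u(t_0)$, and \eqref{eq:sobolev} on $\Omega(t_0)$:
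\begin{equation}\label{eq:weighted}
\int_{\Omega(t_1)}u\,\zeta_1^q=\int_{\Omega(t_0)}u\,\phi\le C\Big(\|\nabla\zeta_1\|^q_{L^p(\Omega(t_1))}+\int\chi\zeta_1^q\Big).
\end{equation}
The constant does not depend on $t_1$ or $\zeta_1$.

Every nonnegative Lipschitz function is a $W^{1,p}$ limit of functions $\zeta_1$ as above, so \eqref{eq:weighted} holds for these as well. For $\zeta_1=(2-|\cdot-x|/\rho)^+$, the right hand side is at most $C(\rho^\gamma+\rho^2)$. This proves \eqref{eq:morrey} for $t>t_0$. For $t\le t_0$, $u$ is bounded.
\end{proof}

\section{The isoperimetric profile}\label{s:profile}

Together with Lemma \ref{th:local}, Theorem \ref{th:morrey} will show that $u$ is smaller than the running maximum of $K$ by a power. The aim of this section is to prove that such a forcing term cannot create necks or convex tips at the smallest scale.

For a set $E\subset\Omega$, let $L(E)$ be its perimeter relative to $\Omega$, and let
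\[
A(E):=\min\{|E|,|\Omega\setminus E|\}.
\]
Two classical facts about a smooth bounded planar domain will be used (\cite{Gruter}, \cite{AB}).
\begin{enumerate}[({I}1)]
\item If $E$ minimizes $L$ among sets of the same area, its relative boundary consists of finitely many disjoint simple curves of constant curvature. Each of them is either closed, or an arc that meets $\Gamma$ only at its two endpoints, and there orthogonally.
\item The least value of $L(E)^2/A(E)$ among sets with $A(E)=A$ tends to $2\pi$ as $A\downarrow0$.
\end{enumerate}
The number $2\pi$ is the value for a half-plane.

\begin{prop}\label{th:isoperimetric}
Let $\kappa>0$, and consider a smooth solution on $[0,T)$ with $T<\infty$. Fix $\eps\in(0,1)$, $\theta\in(0,\pi)$ and $C_0,R>0$. Then the following holds for all sufficiently large $\lambda$. If $t_1<T$ and
\[
\frac1r\le\lambda,\qquad u\le C_0\lambda^{1-\eps}\qquad\text{on }[0,t_1],
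\]
then for all $t\le t_1$ and $E\subset\Omega(t)$,
\begin{equation}\label{eq:iso}
L(E)\le R/\lambda\quad\Longrightarrow\quad L(E)^2\ge2\theta A(E).
\end{equation}
\end{prop}

The proof compares $L$ with a function of $A$ that levels off exponentially fast, like the isoperimetric profile of the inside of a Grim Reaper. For small sets the forcing term is negligible. For larger sets the comparison function is constant, and only the sign of $u$ matters. The error made in the transition is smaller than any power of $1/\lambda$.

\begin{proof}
\emph{The comparison function.} Fix $\theta_1\in(\theta,\pi)$, and define $\psi_0:[0,\infty)\to[0,1)$ by
\[
\theta_1z=-\psi_0(z)-\log(1-\psi_0(z)).
\]
This function is increasing and concave, and
\[
\psi_0'=\theta_1\frac{1-\psi_0}{\psi_0},\qquad\psi_0^2\psi_0''+\theta_1\psi_0'=0,\qquad1-\psi_0(z)\le e^{-\theta_1z}.
\]
Moreover, $\psi_0(z)^2/(2\theta_1z)$ is at most $1$, and tends to $1$ as $z\downarrow0$.

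Set $W:=\lambda^{-1+\eps/4}$ and $N:=\lambda^{\eps/4}$. Let $\eta$ be smooth, concave and nondecreasing, with $\eta(z)=z$ for $z\le N$, $\eta$ constant for $z\ge N+1$, and $\eta''\ge-2$. Define
\[
\psi(A):=W\psi_0\big(\eta(A/W^2)\big).
\]
Then $\psi$ is concave, nondecreasing and subadditive. It satisfies $\psi\le W$ and $\psi(A)^2\le2\theta_1A$, and it is constant for $A\ge A_1:=(N+1)W^2$. By \eqref{eq:bounds}, $A_1<|\Omega(t)|/2$ for large $\lambda$. Since $\eta''$ vanishes unless $\eta\ge N$,
\begin{equation}\label{eq:barrier}
\psi^2\psi''+\theta_1\psi'=\frac{\psi_0'}W\Big(\theta_1\eta'(1-\eta')+\psi_0^2\eta''\Big)\ge-\delta\psi,
\end{equation}
where $\delta:=CW^{-2}e^{-\theta_1N}$. Note that $\delta\to0$ as $\lambda\to\infty$.

Let
\[
Z(t):=\inf\Big\{\frac{L(E)}{\psi(A(E))}:E\subset\Omega(t),\ A(E)>0\Big\}.
\]
A suitable diffeomorphism from $\overline{\Omega(t)}$ to $\overline{\Omega(t')}$ changes $L$ and $A$ by factors $1+O(|t-t'|)$. As $\psi$ is concave, $Z$ is locally Lipschitz. In $\Omega(0)$, sets with small $A$ have $L^2\ge2\theta_1A$ by (I2), and all other sets have $L\ge c$. So $Z(0)\ge1$ for large $\lambda$. It will be shown that
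\begin{equation}\label{eq:Z}
Z'(t)\ge-\delta Z(t)\qquad\text{whenever }t<t_1,\ Z(t)<1\text{ and }Z'(t)\text{ exists.}
\end{equation}

\emph{Reduction to one arc.} Fix such a $t$. By (I2), a minimizing sequence has $A$ bounded away from zero, so a minimizer $E$ exists. It is as described in (I1). Because $\Omega$ is simply connected, each of its boundary curves divides $\Omega$ into two parts. Call the smaller ones $E_1,\dots,E_m$. The function $\chi_E+\sum\chi_{E_i}$ is constant modulo $2$, and so $A(E)\le\sum|E_i|$. Therefore
\[
\sum L(E_i)=Z\psi(A(E))\le\sum Z\psi(|E_i|)\le\sum L(E_i),
\]
and $E_1$ is also a minimizer. Replace $E$ by $E_1$, and let $\sigma$ be its boundary curve, of length $L<W$. If $\sigma$ were closed, $E$ would be a disc and $L^2=4\pi|E|>\psi(|E|)^2$, contradicting $Z<1$. So $\sigma$ is an arc with endpoints $x_1,x_2$ and constant curvature $k_\sigma$, counted positive if $E$ is convex along $\sigma$. For sets of area close to $|E|$, $\psi(A(\cdot))$ equals $\psi(|\cdot|)$, since $\psi$ is constant beyond $A_1$.

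\emph{Moving the arc.} Prolong $\sigma$ slightly past its endpoints, and let $E_z$ be the part of $\Omega$ cut off by the parallel curve at distance $z$, measured out of $E$. The parallel curve has length element $1+zk_\sigma$, and it loses a length $k(x_i)z^2/2+O(z^3)$ at $x_i$. Hence, at $z=0$,
\begin{align*}
\frac d{dz}L(E_z)&=k_\sigma L,&\frac{d^2}{dz^2}L(E_z)&=-k(x_1)-k(x_2),\\
\frac d{dz}|E_z|&=L,&\frac{d^2}{dz^2}|E_z|&=k_\sigma L .
\end{align*}
As $L(E_z)-Z\psi(|E_z|)$ has a minimum at $z=0$,
\begin{equation}\label{eq:second}
k_\sigma=Z\psi',\qquad-k(x_1)-k(x_2)\ge Z\psi''L^2+k_\sigma^2L .
\end{equation}

\emph{Moving the membrane.} Now keep the prolonged arc fixed and let time vary. With $\Gamma':=\partial E\cap\Gamma$, the Gauss--Bonnet theorem gives $\int_{\Gamma'}k=\pi-k_\sigma L$. Thus
\[
\frac{dL}{dt}=v(x_1)+v(x_2)\ge-k(x_1)-k(x_2),\qquad
\frac{d|E|}{dt}=\int_{\Gamma'}u-\pi+k_\sigma L .
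\]
The quotient $L/\psi(|E|)$ touches $Z$ from above at time $t$, so their derivatives agree. Using \eqref{eq:second},
\begin{equation}\label{eq:Zprime}
\psi Z'=\frac{dL}{dt}-k_\sigma\frac{d|E|}{dt}\ge Z\Big(\psi''L^2+\psi'\Big(\pi-\int_{\Gamma'}u\Big)\Big).
\end{equation}
If $|E|\ge A_1$, the right hand side vanishes. Otherwise, by \eqref{eq:collar}, the length of $\Gamma'$ is at most $C\lambda NW^2=C\lambda^{-1+3\eps/4}$. Then
\[
\int_{\Gamma'}u\le CC_0\lambda^{-\eps/4}\le\pi-\theta_1
\]
for large $\lambda$. Since $L\le\psi$ and $\psi''\le0$, \eqref{eq:Z} follows from \eqref{eq:Zprime} and \eqref{eq:barrier}.

\emph{Conclusion.} By \eqref{eq:Z}, $Z\ge e^{-\delta T}$ on $[0,t_1]$. If $L(E)\le R/\lambda$, then $\psi(A(E))=o(W)$ as $\lambda\to\infty$, so $A(E)=o(W^2)$. It follows that
\[
L(E)^2\ge e^{-2\delta T}\psi(A(E))^2=(1+o(1))\,2\theta_1A(E),
\]
uniformly in $E$ and $t$. This implies \eqref{eq:iso}.
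\end{proof}

\section{Singularities}\label{s:singularities}

In view of Theorem \ref{th:morrey}, Theorem \ref{th:main} is a consequence of the following statement, in which $\kappa$ is not restricted.

\begin{thm}\label{th:criterion}
Let $\kappa>0$. If a smooth solution on $[0,T)$, $T<\infty$, satisfies \eqref{eq:morrey} for some $\gamma\in(1,2)$, then exactly one of the alternatives in Theorem \ref{th:main} holds.
\end{thm}
\begin{proof}
The alternatives clearly exclude each other.

\emph{The case of bounded $K$.} By Lemma \ref{th:local}, all derivatives of $u$ and $k$ are bounded. Since $X_t=v\n$, and the logarithm of the length element has time derivative $kv$, $X(\cdot,t)$ converges smoothly to an immersion.

If the limit is an embedding, $u$ extends smoothly to time $T$. It stays positive by the strong maximum principle and Hopf's lemma, so (i) holds.

Otherwise, note that the inequality $|x-y|^2\ge2c\,(x-y)\cdot\n(x)$ from \eqref{eq:radius} passes to the limit. It forces two arcs through a multiple point to be tangent. Suppose their normals were equal. Shortly before time $T$, the arcs would be disjoint graphs, arbitrarily close to each other, with both normals pointing upward. The lower one would then enter an interior disc of the upper one, which is impossible. So (ii) holds.

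\emph{The case of unbounded $K$.} For $t_1<T$, set $\lambda:=\max_{[0,t_1]}K$, so that $\lambda\to\infty$ as $t_1\uparrow T$. For $\lambda^{-2}\le t\le t_1$, the scaled version of \eqref{eq:meanvalue} and \eqref{eq:morrey} give $\max u(\cdot,t)\le C\lambda^2\lambda^{-\gamma}$. On $[0,T/2]$, $u$ is bounded. Hence
\begin{equation}\label{eq:usmall}
u\le C_0\lambda^{2-\gamma}\qquad\text{on }[0,t_1],
\end{equation}
and Proposition \ref{th:isoperimetric} applies with $\eps=\gamma-1$. The rest of the proof consists of three steps.

\emph{Step 1: $k\le o(\lambda)$, uniformly on $[0,t_1]$.} Suppose that, for some $c>0$ and arbitrarily large $\lambda$, there are $t\le t_1$ and $x\in\Gamma(t)$ with $k(x,t)\ge c\lambda$. Then $t\ge T/2$. Scale by $\lambda$. By Lemma \ref{th:local} and its proof, the arc through $x$ is a graph with bounded third derivative, and a collar of fixed size below it lies in $\Omega$. Let $E$ be the part of $B_\rho(x)$ below this graph. With $k\in[c,1]$ the scaled curvature at $x$,
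\[
L(E)=\pi\rho-k\rho^2+O(\rho^3),\qquad|E|=\frac\pi2\rho^2-\frac k3\rho^3+O(\rho^4),
\]
and therefore
\[
L(E)^2-2\pi|E|=-\frac{4\pi}3k\rho^3+O(\rho^4).
\]
So there are $\rho>0$ and $\theta<\pi$, depending only on $c$ and $\kappa$, for which $L(E)^2<2\theta|E|$. For large $\lambda$ this contradicts \eqref{eq:iso}.

\emph{Step 2: $1/r=o(\lambda)$, uniformly on $[0,t_1]$.} Suppose that, for some $R$ and arbitrarily large $\lambda$, there is a $t\le t_1$ with $r(t)\le R/\lambda$. By Step 1 and Lemma \ref{th:radius}(a), there is a chord of length at most $2R/\lambda$ that is orthogonal to $\Gamma$ at both ends. By \eqref{eq:iso}, it cuts off a set $E$ of area at most $C/\lambda^2$. By \eqref{eq:collar}, $\partial E\cap\Gamma$ has length at most $C/\lambda$. The Gauss--Bonnet theorem and Step 1 now give the contradiction
\[
\pi=\int_{\partial E\cap\Gamma}k\le o(1).
\]
Together with \eqref{eq:usmall}, these two steps show that $\lambda=\mu(t_1)$ for $t_1$ close to $T$. They also prove the estimate in (iii).

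\emph{Step 3: the blow-up limit.} Choose $t_j\uparrow T$ and $x_j\in\Gamma(t_j)$ with $k(x_j,t_j)=-\mu(t_j)$. Scale as in (iii), regarding the curves as periodic maps on $\R$. The scaled solutions have $K\le1$ for $t\le0$. Their concentrations tend to $0$, and their interior radii tend to $\infty$. By Lemma \ref{th:local}, a subsequence converges locally smoothly to a family $X_\infty:\R\times(-\infty,0]\to\R^2$ of complete curves. It satisfies $\partial_tX_\infty=-k\n$ and $k(0,0)=-1$.

By Lemma \ref{th:radius}(b), the scaled curves have length at most $4\pi(R+1)^2$ in any disc of radius $R$, whereas their total length tends to infinity. Hence each $X_\infty(\cdot,t)$ is proper. Passing to the limit in \eqref{eq:radius},
\[
\big(X_\infty(s',t)-X_\infty(s,t)\big)\cdot\n(s,t)\ge0\qquad\text{for all }s,s'\in\R .
\]
So the curve lies on one side of each of its tangent lines. Either it is a line, or it is a covering of the boundary of its convex hull. Being proper, it is in both cases embedded, and it bounds an unbounded convex domain into which $\n$ points.

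The only convex ancient solutions of curve shortening flow are the stationary lines, the shrinking circles, the Angenent ovals and the Grim Reapers (\cite[Theorem 1.1]{BLT}, see also \cite{Wang}). As $X_\infty$ is neither compact nor flat, it is a Grim Reaper.
\end{proof}

\section{Convergence to equilibrium}\label{s:equilibrium}

In this section $\kappa>0$ is arbitrary, the solution exists on $[0,\infty)$, and constants depend only on $\kappa$ and $\Phi(0)$. The starting point is that $k=u-v\ge-v$. A state with small dissipation is therefore nearly convex, whatever its history.

\subsection{Decay of the energy}

\begin{lem}\label{th:near}
There is an $\eps_0>0$ such that, whenever $\D\le\eps_0$,
\begin{gather}
\|u-\pi\|_{L^4(\Omega)}+\|k-\pi\|_{L^2(\Gamma)}\le C\sqrt\D,\qquad\Phi-\Phi_*\le C\D,\label{eq:near}\\
|\n(x)-\n(y)|\le C|x-y|+C\sqrt\D\qquad\text{for all }x,y\in\Gamma .\label{eq:normals}
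\end{gather}
\end{lem}
\begin{proof}
The integral $\eta$ of the negative part of $k$ is at most $\sqrt{P\D}$. Parametrize $\Gamma$ counterclockwise by arc length $s\in[0,P]$, starting from a point $x$, and let $\varphi(s)$ be the angle through which the tangent has turned. The function $z(s):=(x-X(s))\cdot\n(x)$ vanishes at $0$ and $P$, and $z'=\sin\varphi$.

Until $\varphi$ first reaches $\pi$, it lies in $[-\eta,\pi]$, so $z'\ge-\eta$. Afterwards it lies in $[\pi-\eta,2\pi+\eta]$, so $z'\le\eta$. Hence $z\ge-\eta P$, which means that $(x-y)\cdot\n(x)\ge-\eta P$ for all $y\in\overline\Omega$. If $y_0$ is the centre of a disc of radius $2\rho_0$ in $\Omega$ and $\eps_0$ is small, it follows that
\[
(x-y_0)\cdot\n(x)\ge\rho_0\qquad\text{for all }x\in\Gamma .
\]
Thus $\Gamma$ is a radial graph about $y_0$, and $\Omega$ is a bi-Lipschitz image of a disc with uniform constants.

The Sobolev--Poincar\'e and trace inequalities can now be applied to $w=\sqrt u$ and its mean $\bar w$. They give
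\[
\|w-\bar w\|_{L^8(\Omega)}+\|w-\bar w\|_{L^4(\Gamma)}\le C\sqrt\D .
\]
With $\bar u:=1/|\Omega|$, one has $0\le\bar u-\bar w^2\le C\D$, and therefore
\[
\|u-\bar u\|_{L^4(\Omega)}+\|u-\bar u\|_{L^2(\Gamma)}\le C\sqrt\D .
\]
Since $k=u-v$ has mean $\bar k:=2\pi/P$, also
\[
|\bar k-\bar u|+\|k-\bar k\|_{L^2(\Gamma)}\le C\sqrt\D .
\]

The derivative of $X-\n/\bar k$ along $\Gamma$ is $(1-k/\bar k)\mathbf t$. After a translation, $|X-\n/\bar k|\le C\sqrt\D$, which implies \eqref{eq:normals}. From $\int_\Gamma kX\cdot\n=P$ and $\int_\Gamma X\cdot\n=2|\Omega|$,
\[
P-\frac{4\pi|\Omega|}P=\int_\Gamma(k-\bar k)\Big(X\cdot\n-\frac1{\bar k}\Big)\le C\D .
\]
So $P=\sqrt{4\pi|\Omega|}+O(\D)$. Combined with the estimate for $\bar k-\bar u$, this gives $|\Omega|=1/\pi+O(\sqrt\D)$, and the first part of \eqref{eq:near} follows. Finally,
\[
\Phi-\Phi_*=\big(P-\sqrt{4\pi|\Omega|}\big)+\big(g(|\Omega|)-g(1/\pi)\big)+\int_\Omega u\log\frac u{\bar u}.
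\]
Each term is at most $C\D$: the second because $g'(1/\pi)=0$, and the third because it is bounded by $\int(u-\bar u)^2/\bar u$.
\end{proof}

If $\D>\eps_0$, the inequality $\Phi-\Phi_*\le C\D$ is trivial. It therefore holds at all times, and by \eqref{eq:energy},
\begin{equation}\label{eq:decay}
\int_t^\infty\D\le\Phi(t)-\Phi_*\le Ce^{-ct}.
\end{equation}

\subsection{Uniform regularity}

It remains to exclude small features that carry almost no energy.

\begin{lem}\label{th:improve}
There are $\rho_1,\eps_1>0$ with the following property. If $0<\rho\le\rho_1$,
\[
K\le\frac2\rho\ \text{ on }[t-\rho^2/4,t]\qquad\text{and}\qquad\int_{t-\rho^2/4}^t\D\le\eps_1\rho^2,
\]
then $K(t)<1/\rho$.
\end{lem}
\begin{proof}
If not, there are counterexamples at times $t_j$, with $\rho_j\to0$ and $\eps_j\to0$. Choose $t_j'\in[t_j-\sqrt{\eps_j}\rho_j^2,t_j]$ with $\D(t_j')\le\sqrt{\eps_j}$. Scale by $2/\rho_j$, so that Lemma \ref{th:local} applies. The scaled time between $t_j'$ and $t_j$ tends to zero.

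By \eqref{eq:near}, the scaled norms $\|k\|_{L^2}$ and $\|u\|_{L^4}$ at time $t_j'$ tend to zero. Derivatives are bounded, and every point of the scaled domain lies in a closed unit disc contained in its closure. So the scaled $k$ and $u$ tend to zero uniformly at time $t_j'$, and hence also at time $t_j$.

The inequality $K(t_j)\ge1/\rho_j$ then forces $r(t_j)\le\rho_j$. By Lemma \ref{th:radius}(a), $\Gamma(t_j)$ has two points with opposite normals at a distance of at most $2\rho_j$. At time $t_j'$, the corresponding points are at distance $O(\rho_j)$ and have nearly opposite normals. This contradicts \eqref{eq:normals}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:convergence}]
Choose $S$ with $\int_S^\infty\D\le\eps_1\rho_1^2$, and let $t_0\ge S$ maximize $\int_S^t\D-\eps_1t$ over $t\ge S$. With $\rho(t):=\min\{\sqrt{t-t_0},\rho_1\}$,
\[
\int_{t_0}^t\D\le\eps_1\rho(t)^2\qquad\text{for all }t>t_0 .
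\]
For $t$ slightly larger than $t_0$, $K(t)<1/\rho(t)$. Suppose that equality is reached for the first time at $t$. On $[t-\rho(t)^2/4,t]$ one has $\rho\ge\rho(t)/2$, and so $K\le2/\rho(t)$. Lemma \ref{th:improve} gives a contradiction. Hence $K$ is bounded on $[0,\infty)$, and by Lemma \ref{th:local} so are all derivatives of $u$ and $k$.

Interpolating between these bounds and \eqref{eq:decay} shows that $v$ and $\nabla u$ decay exponentially, with all derivatives. Then so does $\D$, and by \eqref{eq:near} so do $u-\pi$ and $k-\pi$. Since $X_t=v\n$, the maps $X(\cdot,t)$ converge exponentially, with all derivatives, to an immersion. The limit has curvature $\pi$ and total curvature $2\pi$, so it is a circle of radius $1/\pi$.
\end{proof}

\section{Varying the diffusion coefficient}\label{s:kappa}

The restriction on $\kappa$ enters only through Lemma \ref{th:exponents}. For all other values, Theorems \ref{th:convergence} and \ref{th:criterion} reduce the problem to a bound on the concentration alone. For instance, H\"older's inequality turns a bound in $L^m$ into \eqref{eq:morrey} with $\gamma=2-2/m$, which gives the following.

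\begin{cor}
Let $\kappa>0$ be arbitrary and $2<m<\infty$. If a smooth solution on $[0,T)$, $T<\infty$, satisfies $\sup_{t<T}\|u(t)\|_{L^m(\Omega(t))}<\infty$, then one of the alternatives in Theorem \ref{th:main} holds.
\end{cor}

The borderline $m=2$ is the exponent that is invariant under \eqref{eq:scaling}.

\begin{rem}
The interval $[3/10,4/3]$ is not claimed to be optimal. Of the law $v=u-k$, Section \ref{s:monotonicity} uses only the inequality $v\ge-k$. Whether Theorem \ref{th:main} holds for all $\kappa$, and in particular for fast diffusion, is not settled here. Nor is it proved that $u$ stays bounded in case (iii); what is proved is \eqref{eq:morrey} and \eqref{eq:usmall}. Finally, exterior contact should be expected to occur, since the two sides of a narrow straight slit approach each other with speed $u$ each, but no examples of (ii) or (iii) are constructed.
\end{rem}

\end{document}
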